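\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\psl}{\mathrm{PSL}_2\R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tol}{Tol}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
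\numberwithin{equation}{section}

\title{Darboux charts and bow-tie representations in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We cover every component of non-zero Euler number of the $\psl$ character variety of a closed surface by finitely many Darboux charts, made of lengths, angles and twists and with explicit polyhedral ranges. In Euler number $\pm(2g-3)$, the representations sending a given simple closed curve to an elliptic element form a single chart, which generalizes the genus-two bow-tie charts of Faraco and Maret. We prove that these charts contain every representation outside an explicit codimension-two family of non-faithful representations, and every representation when $g=2$. Separating curves are not enough: we answer a question of Faraco and Maret negatively, with two genus-two representations that are neither bow-ties in their sense nor pentagons.
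\end{abstract}

\maketitle

\section{Introduction}

\subsection{From bow-ties to an atlas}
Let $S$ be a closed oriented surface of genus $g\geq2$. For $0<|e|\leq 2g-2$, the conjugacy classes of representations $\pi_1S\to\psl$ with Euler number $e$ form a connected analytic manifold $\chi_e$ of dimension $6g-6$, which carries Goldman's symplectic form $\omega_{\mathcal G}$ \cite{Go84,Go88}. Throughout, a \emph{curve} is an essential simple closed curve.

When $g=2$ and $e=\pm1$, Faraco and Maret \cite[Theorem~A]{FM} found Darboux coordinates on the set of classes that send a given separating curve to an elliptic element. Their charts cover a dense open set, which misses Le Fils' pentagon representations. They asked for geometric Darboux coordinates in all genera and all non-zero Euler numbers \cite[Problem~1.2]{FM}, and whether pentagons are the only points missed in genus two \cite[Question~1.1]{FM}.

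We begin with the problem. Say that $\rho$ is \emph{adapted} to a pants decomposition $\cD=\{c_1,\dots,c_{3g-3}\}$ if every $\rho(c_i)$ is hyperbolic or elliptic, and the image of no pair of pants fixes a point of $\mathbb{CP}^1$. Let $\lambda_i$ be the translation length or rotation angle of $\rho(c_i)$.

\begin{thma}[Theorems~\ref{thm:coordinates} \&~\ref{thm:wolpert} and Corollary~\ref{cor:atlas}]\label{thm:A}
Let $g\geq2$ and $0<|e|\leq2g-2$. The classes adapted to $\cD$ form a dense open subset of $\chi_e$ of full measure, with finitely many components. On each component, the $\lambda_i$ and dual twists $\tau_i$ give a diffeomorphism onto
\[
\Delta\times\R^{3g-3-E}\times(\R/2\pi\Z)^E,
\]
where $E$ is the number of elliptic curves in $\cD$ and $\Delta\subset\R^{3g-3}$ is an explicit open convex polyhedron. Moreover,
\[
\omega_{\mathcal G}=-\sum_{i=1}^{3g-3}d\lambda_i\wedge d\tau_i .
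\]
As $\cD$ varies, finitely many of these charts cover all of $\chi_e$.
\end{thma}

The Euler numbers $\pm(2g-3)$ are those of hyperbolic surfaces with one branch point. Here a single condition on a single curve cuts out an entire chart. For any curve $c$, separating or not, put
\[
\cB_c^\pm=\{[\rho]\in\chi_{\pm(2g-3)}:\rho(c)\text{ is elliptic}\}.
\]
Extending the terminology of \cite{FM}, we call the elements of these sets \emph{bow-tie representations}. The bow-ties of \cite{FM} are our \emph{separating} bow-ties in genus two.

An \emph{affine handle} of $\rho$ is a one-holed torus in $S$ with standard generators $a,b$ such that $\rho(a)$ is parabolic, $\rho(b)$ is hyperbolic, and the two have a common fixed point. Our main result is that affine handles are the only possible obstruction to being a bow-tie.

\begin{thma}[Theorems~\ref{thm:bowtie} \&~\ref{thm:cover}]\label{thm:B}
Let $g\geq2$. For every curve $c$, each of $\cB_c^+$ and $\cB_c^-$ is a single chart of Theorem~\ref{thm:A}, with range
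\[
(0,2\pi)\times\R/2\pi\Z\times(\R_{>0}\times\R)^{3g-4}.
\]
Every representation with Euler number $\pm(2g-3)$ and no affine handle lies in one of these charts.
\end{thma}

A representation with an affine handle is neither faithful nor discrete. Once the handle is fixed, it depends on a cusped surface of genus $g-1$, a dilation factor and a twist, that is, on $6g-8$ parameters. So the bow-tie charts contain all faithful and all discrete representations of Euler number $\pm(2g-3)$, and their complement has codimension at least two. In genus two we can say more.

\begin{thma}[Propositions~\ref{prop:genus2} \&~\ref{prop:torsionfree} and Examples~\ref{ex:444} \&~\ref{ex:parabolic}]\label{thm:C}
Let $g=2$ and $e=\pm1$.
\begin{enumerate}
\item Every representation is a bow-tie. If its image is torsion-free, it is a separating bow-tie.
\item There is a representation that sends every separating curve to a hyperbolic element and is not a pentagon representation.
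\item There is a representation that sends some separating curve to a parabolic element and none to an elliptic element.
\end{enumerate}
\end{thma}

Faraco and Maret split their Question~1.1 into two parts. Items (2) and (3) answer both in the negative.

\subsection{How the proofs work}
For Theorem~\ref{thm:A} we list the representations of a pair of pants and adapt Wolpert's reflection argument \cite{Wo}. Most of the paper is devoted to the covering statement of Theorem~\ref{thm:B}. Assume that no curve has elliptic image and that there is no affine handle.
\begin{enumerate}
\item By a theorem of Deroin and Tholozan \cite{DT}, the representation is the holonomy of a hyperbolic surface with one branch point. Moving this point does not change the holonomy.
\item Under this motion, the derivative of the period matrix has rank one. As a result, a non-constant Hodge norm has no local minimum.
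\item We pinch as many curves as possible. Trace identities then leave only two ways for the surface to degenerate, and we show that neither prevents a minimum from being attained. If the remaining piece has genus zero, a harmonic function replaces the Hodge norm.
\end{enumerate}

\subsection{Earlier work}
Complex Fenchel--Nielsen coordinates for representations with irreducible pairs of pants are studied by Kabaya \cite{Ka}. Their Darboux property goes back to Platis \cite{Pl}; see also \cite[Section~15]{Ba}. Real coordinates appear in \cite{MW} for hyperbolic curves in genus two, and in \cite{Ma} for elliptic curves on punctured spheres. Theorem~\ref{thm:A} is a real counterpart of these constructions. What it adds is the determination of all the real charts, with their ranges and Euler numbers. Its last assertion rests on \cite{GKM,LF}.

Theorem~\ref{thm:B} is related to Bowditch's question \cite[Question~C]{Bo} of whether a non-Fuchsian representation must send some curve to a non-hyperbolic element. Positive answers were given in genus two by March\'e--Wolff \cite{MW}, for discrete representations by Faraco--Gupta \cite{FG}, for $e=0$ by Lin \cite{Li}, and almost everywhere for $0<|e|\leq g-1$ by Wan \cite{Wa}. Theorem~\ref{thm:B} implies a positive answer for $|e|=2g-3$. It is a stronger statement, since a parabolic curve does not provide a chart.

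The motion of branch points is due to Tan \cite{Ta}. The idea of using it to decrease a functional was suggested by Gabai's proof of the simple loop theorem \cite{Ga}. Our variation formulas for the Hodge norm are of the kind found in \cite{Fo}.

\subsection{What remains open}
When $g\geq3$ we have not been able to remove the exception in Theorem~\ref{thm:B}, because a Hodge norm tends to zero when an affine handle collapses. We know of no example in which the exception is needed.

\begin{question}
For $g\geq 3$, is every representation in $\chi_{2g-3}$ with an affine handle a bow-tie?
\end{question}

\begin{question}
For $g=2$, do the classes in $\chi_1$ that are neither separating bow-ties nor pentagons form finitely many mapping class group orbits?
\end{question}

\subsection{Organization of the paper}
Section~\ref{sec:background} fixes conventions and Section~\ref{sec:adapted} constructs the charts. Section~\ref{sec:bowtie} identifies the bow-tie charts and constrains the representations lying outside them. The proof of Theorem~\ref{thm:B} is completed in Section~\ref{sec:moving}, and Theorem~\ref{thm:C} is proved in Section~\ref{sec:genus2}.

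\section{Background}\label{sec:background}

\subsection{Toledo numbers}
Let $\jmath$ denote conjugation by a reflection of $\HH$. It is a symplectomorphism from $\chi_e$ to $\chi_{-e}$. A representation $\rho$ of a compact oriented surface $\Sigma$ with $\chi(\Sigma)<0$ is called \emph{Fuchsian} if it is the holonomy of a complete hyperbolic structure on the oriented interior of $\Sigma$.

\begin{fact}[\cite{BIW}]\label{fact:toledo}
The Toledo number $\Tol(\rho)$ is continuous, is additive under cutting along curves, changes sign under $\jmath$, and equals the Euler number if $\Sigma$ is closed. We have $|\Tol(\rho)|\leq|\chi(\Sigma)|$, and $\Tol(\rho)=|\chi(\Sigma)|$ if and only if $\rho$ is Fuchsian. If $\partial\Sigma\neq\emptyset$, then $-\Tol(\rho)$ is the sum of the translation numbers of the boundary elements under any lift of $\rho$ to the universal cover of $\psl$.
\end{fact}

We orient boundaries so that the last sign is correct. Consider a pair of pants $P$ with boundary elements $\gamma_1\gamma_2\gamma_3=1$. Let $\theta_i\in(0,2\pi)$ be the rotation angle of $\rho(\gamma_i)$ if it is elliptic, and let $\theta_i=0$ otherwise. Then
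\[
k(P)=1-\frac{\theta_1+\theta_2+\theta_3}{2\pi}-\Tol(\rho|_P)
\]
is an integer. If $\rho(\pi_1P)$ fixes a point of $\mathbb{CP}^1$, then $\Tol(\rho|_P)=0$. If no $\rho(\gamma_i)$ is elliptic, their lifts $A_i\in\mathrm{SL}_2\R$ of positive trace satisfy
\begin{equation}\label{eq:parity}
A_1A_2A_3=(-1)^{\Tol(\rho|_P)}I .
\end{equation}

\subsection{Twist flows}\label{sec:twist}
Suppose that $\rho(c)=\exp(\lambda H)$, where $H$ generates a unit-speed translation or a unit-speed positive rotation, and $\lambda$ is the length or the angle. Put $\epsilon=2\Tr H^2$, so that $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. We define $\omega_{\mathcal G}$ with the pairing $2\Tr(XY)$, and Hamiltonian vector fields by $\omega_{\mathcal G}(X_h,\cdot)=dh$.

By \cite{Go86}, the Hamiltonian flow of $\lambda$ reglues the two sides of $c$ by $\exp(\epsilon tH)$. This moves one side, which we call the right side, relative to the other. The same statement holds for $\mathrm{PSL}_2\C$ with complex $t$. Likewise, the Hamiltonian vector field of $\Tr\rho(c)$ is a non-zero multiple of the infinitesimal regluing by $\rho(c)-\rho(c)^{-1}$.

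\subsection{Trace identities}
We refer to \cite{Go09} for the following facts. A pair $A,B\in\mathrm{SL}_2\C$ with $(x,y,z)=(\Tr A,\Tr B,\Tr AB)$ satisfies
\begin{equation}\label{eq:commutator}
\Tr[A,B]=x^2+y^2+z^2-xyz-2 .
\end{equation}
It is irreducible exactly when $\Tr[A,B]\neq2$. In that case, a real triple $(x,y,z)\notin[-2,2]^3$ determines exactly two conjugacy classes of pairs in $\mathrm{SL}_2\R$, exchanged by $\jmath$.

Let $A_1,A_2,B$ be the images of three standard boundary generators of a four-holed sphere, and put $A_3=(A_1A_2)^{-1}$. Let $a_1,a_2,a_3,a_4,x$ be the traces of $A_1,A_2,B,A_1A_2B,A_3$, and set
\[
y(t)=\Tr(A_2A_3^tBA_3^{-t}),\qquad z(t)=\Tr(A_1A_3^tBA_3^{-t}).
\]
For $t\in\Z$ these are traces of simple closed curves. When $x\geq2$ they are defined for all real $t$. They satisfy
\begin{multline}\label{eq:fricke}
x^2+y^2+z^2+xyz=(a_1a_2+a_3a_4)x+(a_1a_4+a_2a_3)y+(a_1a_3+a_2a_4)z\\
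+4-a_1^2-a_2^2-a_3^2-a_4^2-a_1a_2a_3a_4
\end{multline}
and
\begin{equation}\label{eq:recursion}
\begin{aligned}
y(t)+y(t+1)&=a_1a_4+a_2a_3-xz(t),\\
z(t-1)+z(t)&=a_1a_3+a_2a_4-xy(t).
\end{aligned}
\end{equation}

\section{Adapted representations}\label{sec:adapted}

\subsection{Overview}
We first classify the building blocks. We then glue them to obtain coordinates, and compute the symplectic form.

\subsection{Pairs of pants}
The letters H and E record whether a boundary element is hyperbolic, with length $\ell_i$, or elliptic, with angle $\theta_i$.

\begin{lem}\label{lem:pants}
Consider the conjugacy classes of representations of a pair of pants that have hyperbolic or elliptic boundary elements and no fixed point in $\mathbb{CP}^1$. The boundary lengths and angles map each component of this space diffeomorphically onto an open convex polyhedron. Up to the order of the boundary curves, the components are the following.
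\begin{center}
\upshape
\begin{tabular}{llcc}
\toprule
type & polyhedron & components & $k$\\
\midrule
HHH & $\R_{>0}^3$ & $2$ & $0$ and $2$\\
HHH & the four chambers of $\R_{>0}^3$ cut out by $\ell_i=\ell_j+\ell_l$ & $2$ each & $1$\\
HHE & $\R_{>0}^2\times(0,2\pi)$ & $2$ & $0$ and $1$\\
HEE & $\R_{>0}\times(0,2\pi)^2$ & $1$ & $0$\\
EEE & $\theta_1+\theta_2+\theta_3<2\pi$ in $(0,2\pi)^3$ & $1$ & $0$\\
EEE & $\theta_1+\theta_2+\theta_3>4\pi$ in $(0,2\pi)^3$ & $1$ & $-1$\\
\bottomrule
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
In type HHH we use \eqref{eq:parity} and \eqref{eq:commutator}. If $\Tol=\pm1$, the commutator trace is never $2$. If $\Tol=0$, it equals $2$ exactly when one length is the sum of the other two.

A hyperbolic and an elliptic element are determined up to conjugacy by $\ell$, $\theta$ and the signed distance $d$ from the centre to the axis. Their product has trace
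\[
2\cosh(\ell/2)\cos(\theta/2)+2\sinh(\ell/2)\sin(\theta/2)\sinh d .
\]
The conditions that this be $>2$ or $<-2$ give the two components of type HHE. They are exchanged by $\jmath$, and $\Tol\in\{1-\theta/2\pi,-\theta/2\pi\}$, so both values occur.

Two rotations whose centres are at distance $d>0$ have a product of trace
\[
2\cos(\theta_1/2)\cos(\theta_2/2)-2\sin(\theta_1/2)\sin(\theta_2/2)\cosh d .
\]
This is less than $2$ and takes each value below $-2$ once, which gives type HEE. When $\theta_1=\theta_2=\pi$ the class is fixed by $\jmath$, so $\Tol=0$ and $k=0$.

In type EEE the three centres span a triangle whose angles are $\theta_i/2$ or $\pi-\theta_i/2$, according to its orientation. A triangle is determined by its angles, whose sum is less than $\pi$. As it shrinks to a point, $\Tol$ tends to $0$, and this gives $k$.
\end{proof}

\subsection{Coordinates}
Fix a pants decomposition $\cD$ and orient its curves. A \emph{pattern} assigns a letter H or E to each curve, and a compatible component from Lemma~\ref{lem:pants} to each pair of pants. A hyperbolic curve has length $\lambda_i$ on both sides. An elliptic curve has angle $\lambda_i$ on one side and $2\pi-\lambda_i$ on the other. The inequalities in the table thus define an open convex polyhedron $\Delta\subset\R^{3g-3}$, possibly empty. The \emph{cell} of the pattern is the set of adapted classes that realize it. By additivity, its Euler number is
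\begin{equation}\label{eq:euler}
e=2g-2-E-\sum_Pk(P).
\end{equation}

To measure twists, choose an orientation-reversing involution $\iota$ of $S$ that preserves every curve of $\cD$ and fixes three arcs, the \emph{seams}, in each pair of pants. A lift of a seam to the universal cover joins two lifted curves, whose stabilizers have images generated by elements $A$ and $B$. The real traceless matrix $AB-BA$ is invertible by irreducibility, and conjugates $A$ and $B$ to their inverses. It defines an involution $R\in\mathrm{PGL}_2\R$. Since $A(AB)-(AB)A=A(AB-BA)$, the involutions of consecutive seams along a lifted curve differ by the holonomy of that curve. They therefore extend $\rho|_P$ to the orbifold group of $P/\iota$.

Pick a fixed point of $\iota$ on a lift of $c_i$, and write $\rho(c_i)=\exp(\lambda_iH_i)$. Let $R$ and $R'$ be the involutions of the seams on the left and on the right of this point. Both reverse $H_i$, so in $\mathrm{PGL}_2\C$ we can write
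\begin{equation}\label{eq:twist}
R'R=\exp\big(2(\epsilon_i\tau_i+\sqrt{-1}\,b_i)H_i\big),\qquad \tau_i\text{ real}.
\end{equation}
If $c_i$ is hyperbolic, $\tau_i$ is the signed distance between the points of the axis fixed by $R$ and by $R'$. Here $b_i=0$ if $R'R$ preserves orientation, and $b_i=\pi/2$ otherwise. If $c_i$ is elliptic, then $b_i=0$ and $\tau_i$ is the angle between two mirrors, defined for now modulo $\pi$.

\begin{thm}\label{thm:coordinates}
On each cell the elliptic twists lift to $\R/2\pi\Z$, and $(\lambda,\tau)$ is a diffeomorphism onto $\Delta\times\R^{3g-3-E}\times(\R/2\pi\Z)^E$. The Hamiltonian vector field of $\lambda_i$ is $\partial/\partial\tau_i$. The union of the cells in $\chi_e$ is open, dense and of full measure.
\end{thm}

\begin{proof}
A point of $\Delta$ determines the restrictions to the pairs of pants, and these have trivial centralizers in $\psl$. The ways of gluing them therefore form a torsor under the product of the centralizers of the $\rho(c_i)$. So the twist flows make the cell a principal bundle over $\Delta$, with group $\R^{3g-3-E}\times(\R/2\pi\Z)^E$.

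The flow of $\lambda_i$ conjugates $R'$ by $\exp(\epsilon_itH_i)$. It adds $t$ to $\tau_i$ and preserves the other twists. Hence $\{\tau=0\}$ is a covering of $\Delta$ with $2^E$ sheets, and it is trivial because $\Delta$ is convex. Choosing one sheet as the origin lifts the twists and trivializes the bundle.

The classes that are not adapted form a closed analytic subset of the connected manifold $\chi_e$. This subset is proper. Indeed, by \eqref{eq:euler}, every value of $e$ is realized by a pattern of type HHH with all lengths equal to $1$.
\end{proof}

\subsection{Symplectic structure}

\begin{thm}\label{thm:wolpert}
On each cell, $\omega_{\mathcal G}=-\sum d\lambda_i\wedge d\tau_i$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:coordinates}, every $\partial/\partial\tau_i$ lies in the kernel of the closed form $\omega_{\mathcal G}+\sum d\lambda_i\wedge d\tau_i$. This form is therefore pulled back from $\Delta$, and it suffices to show that $\omega_{\mathcal G}$ vanishes on the section $\tau=0$.

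The numbers $b_i$ are constant on the cell. Apply to the section the complex twist flows for the constant times $-\sqrt{-1}\,b_i$. This does not change the pullback of the Goldman form to $\Delta$. By \eqref{eq:twist}, the resulting representations into $\mathrm{PSL}_2\C$ have $R=R'$ along every curve. The extensions to the orbifolds $P/\iota$ thus glue to a representation of the orbifold group of $S/\iota$. In particular, each representation $\rho$ of the new family is conjugate to $\rho\circ\iota_*$, by an involution $R$ that depends smoothly on the parameters. The Goldman form is invariant under conjugation and changes sign under $\iota$, so its pullback to $\Delta$ is zero.
\end{proof}

\section{Bow-tie representations}\label{sec:bowtie}

\subsection{Overview}
We show that $\cB_c^\pm$ is a cell and finish the proof of Theorem~\ref{thm:A}. We then study pairs of pants with short boundary for representations that are not bow-ties.

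\subsection{Coordinates}

\begin{thm}\label{thm:bowtie}
Let $\cD$ be any pants decomposition containing $c$. Then $\cB_c^+$ is the cell in which $c$ is the only elliptic curve and $k(P)=0$ for all $P$. Its polyhedron is $(0,2\pi)\times\R_{>0}^{3g-4}$. The set $\cB_c^-=\jmath(\cB_c^+)$ is a cell with the same polyhedron.
\end{thm}

\begin{proof}
Consider a non-empty cell with $e=2g-3$ and $E\geq1$. The boundary angles of all the pairs of pants add up to $2\pi E$, and a pair of pants with $k=-1$ contributes more than $4\pi$. So \eqref{eq:euler} gives $1=E+\sum k(P)>E/2$. Hence $E=1$ and all the $k(P)$ vanish. By Lemma~\ref{lem:pants} there is exactly one such cell with $c$ elliptic, and it has the stated polyhedron.

It remains to see that every $[\rho]\in\cB_c^+$ is adapted. The cell is dense in the open set $\cB_c^+$. By continuity, no other curve of $\cD$ is elliptic for $\rho$, and all the $k(P)$ vanish. A pair of pants that is not bounded twice by $c$ then has positive Toledo number, so it has no fixed point in $\mathbb{CP}^1$. If $P$ is bounded twice by $c$, its third boundary curve borders a Fuchsian pair of pants. That curve is neither trivial nor elliptic, so the two rotations have distinct centres. Thus all the pairs of pants are irreducible, and no curve of $\cD$ has trivial image.

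Suppose that $d\in\cD$ is parabolic. Every component of $S\setminus d$ has trivial centralizer, so the infinitesimal regluing along $d$ is non-zero by the Mayer--Vietoris sequence. By Section~\ref{sec:twist}, $|\Tr\rho(d)|$ has non-zero differential. Hence $d$ is elliptic at nearby points of $\cB_c^+$, which we have excluded.
\end{proof}

\begin{cor}\label{cor:atlas}
For $e\neq0$, finitely many cells cover $\chi_e$.
\end{cor}

\begin{proof}
Representations with $e\neq0$ are non-elementary. By \cite{GKM} and \cite[Theorem~1.4]{LF}, a non-elementary representation is either a genus-two pentagon representation, or maps each pair of pants of some decomposition isomorphically onto a Schottky group. In the second case it is adapted to that decomposition. A pentagon representation has Euler number $\pm1$ and sends some curve to a half-turn \cite[Section~4]{FM}, so Theorem~\ref{thm:bowtie} applies to it.

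Failing to be adapted to a given $\cD$ is a Zariski closed condition on representations into $\mathrm{SO}(2,1)$. By Noetherianity, the intersection of all these closed sets is the intersection of finitely many of them.
\end{proof}

\subsection{Short pairs of pants}
Let $\cE$ be the set of representations with Euler number $2g-3$ that have no elliptic curve and no affine handle. It is invariant under conjugation and under mapping classes.

Let $\rho\in\cE$ and cut $S$ along a multicurve. All the pieces have integral Toledo numbers. By Fact~\ref{fact:toledo}, \emph{exactly one piece has $\Tol=|\chi|-1$ and the others are Fuchsian}. Any curve borders two distinct pieces for a suitable multicurve, so no curve has trivial image.

\begin{prop}\label{prop:short}
There is $\ell_0=\ell_0(g)>0$ with the following property. Let $\rho\in\cE$, and let $P\subset S$ be an essential pair of pants with $\Tol(\rho|_P)=0$ whose boundary curves have translation lengths less than $\ell_0$. Then these three curves are pairwise non-isotopic, and $\rho(\pi_1P)$ consists of translations along a single axis.
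\end{prop}

\begin{proof}
Let $A_1A_2A_3=I$ be the lifts in \eqref{eq:parity}. Suppose that $\gamma_3$ is not isotopic to $\gamma_1$ or $\gamma_2$, so that the piece on its other side is Fuchsian. By Bers' theorem (see \cite{Pa} for surfaces with boundary), this piece contains a pair of pants $Q$ adjacent to $\gamma_3$ whose boundary lengths are bounded in terms of $g$. Let $B$ be the lift with positive trace of another boundary element of $Q$. We use the functions $y,z$ of the four-holed sphere $P\cup Q$.

\begin{claim}\label{claim:zero}
If $\ell_0$ is small enough, $y$ and $z$ have no real zero.
\end{claim}

\begin{proof}
As $\ell_0\to0$, the traces $a_1,a_2,x$ tend to $2$, while $a_3,a_4$ stay bounded. In the limit, \eqref{eq:fricke} reads $(y+z-a_3-a_4)^2=0$. So if $y(t)=0$, then $z(t)=a_3+a_4+o(1)$, and \eqref{eq:recursion} gives $y(t\pm1)=o(1)$.

The function $u\mapsto y(t+u)$ is a combination of $\sinh\ell u$ and $\cosh\ell u-1$, where $\ell$ is the length of $A_3$, or of $u$ and $u^2$ if $A_3$ is parabolic. Hence $|y(t+u)|\leq|y(t+1)|+|y(t-1)|<2$ for $|u|\leq1$. Taking $t+u\in\Z$ produces an elliptic curve. The argument for $z$ is the same.
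\end{proof}

The fixed points of $B$ lie in one component $I_3$ of $\partial\HH\setminus\operatorname{Fix}(A_3)$. The direction in which $A_3$ moves the points of $I_3$ depends only on our orientation conventions, because $Q$ is Fuchsian. We call this direction \emph{forward}.

\begin{claim}\label{claim:position}
If $\rho(\pi_1P)$ is not abelian, then $A_1$ and $A_3$ do not have crossing axes, and $A_1$ and $A_2$ do not both have a fixed point in $I_3$. In particular, $A_3$ is not parabolic.
\end{claim}

\begin{proof}
Write $f_1=z$ and $f_2=y$. If $A_3$ is hyperbolic, make it diagonal. Then
\[
f_j(t)=\text{const}+(A_j)_{21}B_{12}\,e^{\ell t}+(A_j)_{12}B_{21}\,e^{-\ell t},\qquad B_{12}B_{21}<0 .
\]
If the axes of $A_1$ and $A_3$ cross, then $(A_1)_{12}(A_1)_{21}>0$ and $f_1$ has a zero, contrary to Claim~\ref{claim:zero}. In any case $A_1$ is not diagonal, and the off-diagonal entries of $A_2=A_1^{-1}A_3^{-1}$ have signs opposite to those of $A_1$. So one of $f_1,f_2$ is unbounded below.

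This last conclusion also holds if $A_3$ is a translation fixing $\infty$. Indeed, the coefficient of $t^2$ in $f_j$ is then a positive multiple of $-(A_j)_{21}B_{21}$, with $B_{21}\neq0$ and $(A_2)_{21}=-(A_1)_{21}$. If it vanishes, $f_1$ is affine with slope a non-zero multiple of $(A_1)_{11}-(A_1)_{22}\neq0$.

If $A_j$ has a fixed point in $I_3$, then it shares this point with $A_3^tBA_3^{-t}$ for some $t$, and $f_j(t)\geq2$. If this happened for both $j$, one of the $f_j$ would have a zero. Finally, if $A_3$ is parabolic, then $I_3$ omits only one point, and it does happen for both $j$.
\end{proof}

Assume first that the three curves are pairwise non-isotopic, so that the claims apply after any cyclic relabelling. Suppose that $\rho(\pi_1P)$ is not abelian. Then the $A_i$ are hyperbolic with pairwise disjoint axes. Each $A_i$ has a fixed point $\eta$ that is not fixed by the other two, $A_j$ and $A_l$.

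Since $\Tol(\rho|_P)=0$, the lifts of the $A_i$ to the universal cover of $\partial\HH$ that have fixed points have trivial product. So exactly one of $A_j,A_l$ moves $\eta$ forward. In other words, each axis lies in exactly one of the half-planes bounded by the other two axes and facing $I_j$ and $I_l$. By Claim~\ref{claim:position}, none of the three half-planes contains two axes, so each contains exactly one. Thus each of three disjoint lines separates the other two, which is absurd.

So $\rho(\pi_1P)$ is abelian. It is not parabolic, because three commuting parabolic elements that all move forward cannot have trivial product. This is the desired conclusion.

It remains to exclude that $\gamma_1$ and $\gamma_2$ are isotopic. In that case $\gamma_3$ bounds a one-holed torus with generators $a=\gamma_1$ and $b$, whose commutator has trace $\kappa=\Tr A_3\in[2,18)$. If $\kappa=2$, then $\rho(a)$ and $\rho(b)$ have a common fixed point and $A_3$ is parabolic. By Claim~\ref{claim:position}, $\rho(a)$ commutes with $A_3$ and is therefore parabolic. As $A_3\neq I$, the torus is an affine handle.

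If $\kappa>2$, we use Goldman's descent \cite{Go03}. Let $(x,y,z)$ be the trace triple of any pair of generators, with signs chosen so that $x,y\geq2$. Then $z\geq2$, since $z\leq-2$ would give $\kappa\geq18$. Reorder the triple so that $x\leq y\leq z$. The polynomial $T^2-xyT+x^2+y^2-2-\kappa$ takes the value $(x-2)(x+2-y^2)+2-\kappa<0$ at $T=y$. So $z$ is its larger root. The other root $z'=xy-z$ belongs to the trace triple $(x,y,z')$ of another pair of generators, and
\[
z-z'=\sqrt{(x^2-4)(y^2-4)+4(\kappa-2)}\geq2\sqrt{\kappa-2}.
\]
We can thus decrease $x+y+z$ by a fixed amount indefinitely, a contradiction.
\end{proof}

\section{Moving the branch point}\label{sec:moving}

\subsection{Overview}
This section proves the following statement. Together with Theorem~\ref{thm:bowtie} and the symmetry $\jmath$, it gives Theorem~\ref{thm:B}.

\begin{thm}\label{thm:cover}
The set $\cE$ is empty.
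\end{thm}

We assume the contrary. We select an extremal family of branched surfaces (Section~\ref{sec:family}) and determine how it can degenerate (Section~\ref{sec:loops}). The contradiction is reached in Section~\ref{sec:positive} or Section~\ref{sec:zero}, depending on the genus of these surfaces.

\subsection{An extremal family}\label{sec:family}
A \emph{branched surface} $Y$ is a connected, oriented, complete hyperbolic surface of finite area, possibly with cusps, that has exactly one cone point $p$, of angle $4\pi$. Its universal cover is $\mathrm{CAT}(-1)$. We start from the following theorem.

\begin{thm}[Deroin--Tholozan \cite{DT}]\label{thm:DT}
Every representation of $\pi_1S$ with Euler number $2g-3$ is the holonomy of a branched surface.
\end{thm}

\begin{defn}
Let $C$ be a multicurve on $S$, possibly empty, and let $\Sigma$ be a component of $S\setminus C$. We denote by $\cY(C,\Sigma)$ the set of branched surfaces marked by $\Sigma$ whose holonomy is a limit of restrictions $\rho_n|_\Sigma$, where $\rho_n\in\cE$ and the translation length of $\rho_n(c)$ tends to $0$ for every $c\in C$.
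\end{defn}

By Theorem~\ref{thm:DT}, $\cY(\emptyset,S)$ is not empty. \emph{We fix $(C,\Sigma)$ such that $\cY=\cY(C,\Sigma)$ is not empty and $C$ has as many curves as possible.} The set $\cY$ is closed and is invariant under the pure mapping class group of $\Sigma$. The holonomy $\sigma$ of a surface in $\cY$ sends no simple closed curve to an elliptic element, since being elliptic is an open condition.

For $Y\in\cY$, let $\gamma_1$ be a shortest non-trivial loop at $p$, and let $\gamma_2$ be a shortest loop at $p$ that is not a power of $\gamma_1$. Their lengths are denoted by $s_1\leq s_2$. Neither loop is a product of shorter loops. Hence each consists of two minimizing segments from $p$ to its midpoint, and the two midpoints are distinct. In particular, the loops are simple and meet only at $p$. Note that $s_1$ is bounded above in terms of the area.

\begin{lem}\label{lem:compact}
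For every $\eta>0$, the set $\{Y\in\cY:s_1\geq\eta\}$ is compact modulo pure mapping classes.
\end{lem}

\begin{proof}
Let $Y_j$ be a sequence in this set. The balls of radius $\eta/2$ about $p$ are all isometric, and the surfaces have curvature $-1$ elsewhere and fixed area. So a subsequence of $(Y_j,p)$ converges geometrically to a branched surface $Y$. A compact core of $Y$ embeds in $Y_j$ as an essential subsurface $\Sigma'$. After changing markings and extracting again, $\Sigma'$ is independent of $j$, and the holonomies restricted to $\Sigma'$ converge to that of $Y$. A diagonal argument gives $Y\in\cY(C\cup\partial\Sigma',\Sigma')$. By the maximality of $C$, we have $\Sigma'=\Sigma$.
\end{proof}

The ball $B(p,s_1/2)$ is a double cover of a hyperbolic disc, branched over the centre $x$. Replacing it with the double cover branched over another point of the disc gives a new branched surface with the same holonomy. We call this \emph{moving $x$}. It preserves $\cY$, it varies the Riemann surface holomorphically in $x$, and it can be continued along any path in $\HH$ as long as $s_1$ stays bounded below. From now on, $\nabla$ and $\Delta$ denote the hyperbolic gradient and Laplacian in the variable $x$.

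\begin{ex}[Splitting a cusp]\label{ex:split}
Let $Z$ be a smooth hyperbolic surface of finite area with a chosen cusp. This cusp has an embedded neighbourhood $\{\Im z>1\}/(z\sim z+1)$. Take $r\in(0,1)$ and $x$ with $\Im x>1$. Cut along the vertical rays above $x$ and $x+r$, and close up each of the two resulting strips by a translation. We obtain a branched surface $Z(r,x)$ in which the cusp is replaced by two cusps, with holonomies $z\mapsto z+r$ and $z\mapsto z+1-r$. Varying $x$ moves the branch point. Replacing $x$ by $x+1$ only changes the marking.
\end{ex}

\subsection{Short loops}\label{sec:loops}
The loop $\gamma_i$ develops onto the segment from $x$ to $\sigma(\gamma_i)x$. So $\sigma(\gamma_i)$ is non-trivial, and this segment is a chord of an invariant curve of curvature at most $1$. If $s_i$ is small, it follows that $\sigma(\gamma_i)$ is $O(s_i)$-close to the identity in a frame at $x$. It also follows that the two angles of $\gamma_i$ at $p$ are $\pi+O(s_i)$ and $3\pi+O(s_i)$. We speak of the \emph{narrow} and the \emph{wide} side of $\gamma_i$.

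\begin{lem}\label{lem:commute}
There is $\delta\in(0,\ell_0)$ such that the following holds on $\cY$.
\begin{enumerate}
\item If $s_2<\delta$, then $\sigma(\gamma_1)$ and $\sigma(\gamma_2)$ lie in a common one-parameter group. Orient the loops so that both are positive in this group. Then a neighbourhood of $\gamma_1\cup\gamma_2$ is a pair of pants, whose boundary curves $\gamma_1,\gamma_2,\gamma_1\gamma_2$ are pairwise non-isotopic in $S$. Each loop lies on the wide side of the other, and the two narrow sides develop to the same side of the orbit of $x$.
\item If $s_2<\delta$, the ratio $\sinh(s_2/2)/\sinh(s_1/2)$ is locally constant as $x$ moves.
\item If $s_1<\delta$, the function $U=\log\sinh(s_1/2)$ is smooth in $x$, with $\Delta U=1$ and $|\nabla U|\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The loops do not commute in $\pi_1\Sigma$. So a neighbourhood of their union is an essential pair of pants or one-holed torus, and in the second case we cut it along $\gamma_1$. We get a pair of pants whose boundary holonomies are close to the identity, both for $\sigma$ and for the approximating $\rho_n\in\cE$. Its Toledo number is $0$ by \eqref{eq:parity}. Proposition~\ref{prop:short} excludes the torus, shows that the boundary curves are non-isotopic, and shows that $\sigma(\gamma_1)$ and $\sigma(\gamma_2)$ commute.

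Measure directions at $p$ modulo $4\pi$, starting from a positive tangent to the orbit of $x$. Up to $O(\delta)$, the outgoing ends of the loops have direction $0$ or $2\pi$, and the incoming ends have direction $\pi$ or $3\pi$. No two ends are near the same direction. Otherwise, in the universal cover, where the ball of radius $s_1$ about a lift of $p$ is a branched disc, $\gamma_2^{\pm1}$ would pass within $O(\delta s_1)$ of the endpoint of $\gamma_1^{\pm1}$ at time $s_1$. This would give a loop shorter than $\gamma_2$ outside $\langle\gamma_1\rangle$. So each of the four directions is used once, which gives the rest of (1).

For a non-trivial, non-elliptic $A$, the function $\log\sinh(d(x,Ax)/2)$ is, up to an additive constant, either $\log\cosh d(x,\operatorname{axis}A)$ or a Busemann function. It has Laplacian $1$ and gradient of norm at most $1$. Up to a constant, it depends only on the one-parameter group containing $A$. The possible choices of $(\gamma_1,\gamma_2)$ on a nearby surface are among the finitely many choices on $Y$, and (1) applies to each of these. This proves (2) and (3).
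\end{proof}

We will twice use the following observation. If a geodesic from $p$ makes an angle $\varphi<\pi/2$ with an end of $\gamma_1$ and is minimizing up to time $t$, then
\begin{equation}\label{eq:minimizing}
\tanh t\,\cos\varphi\leq\tanh(s_1/2).
\end{equation}
Indeed, in the universal cover, the open ball of radius $t$ about its endpoint contains no cone point. It is therefore a hyperbolic disc, and $\gamma_1$ crosses it along a chord of length at most $s_1$.

\begin{lem}\label{lem:one}
Let $Y_j\in\cY$ satisfy $s_1\to0$ and $s_2\geq2r>0$. Then for large $j$, the loop $\gamma_1$ bounds a compact subsurface of genus at least $2$, and $s_2\geq\delta$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence. All loops shorter than $2r$ are powers of $\gamma_1$. So $B(p,r)$ is obtained from a branched disc by removing what lies beyond the perpendicular bisectors of the two ends of $\gamma_1$, as in \eqref{eq:minimizing}, and gluing these bisectors. The part on the narrow side has area tending to $0$. The part on the wide side converges to a smooth hyperbolic disc.

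Base $Y_j\setminus\{p\}$ at a point of the wide part at distance $r/2$ from $p$. A subsequence converges geometrically to $Z\setminus\{q\}$, where $Z$ is a smooth complete hyperbolic surface of finite area. A small circle about $q$ corresponds to $\gamma_1$.

Suppose that $Z$ has a cusp or a simple closed geodesic shorter than $\ell_0$. Represent it by a simple loop $\alpha$ which, together with the circle about $q$, bounds a pair of pants. In $Y_j$ this pair of pants has boundary translation lengths less than $\ell_0$, because $\sigma_j(\gamma_1)\to1$, and it has Toledo number $0$ by \eqref{eq:parity}. Proposition~\ref{prop:short}, applied to the approximating representations, shows that $\sigma_j(\gamma_1)$ commutes with $\sigma_j(\alpha)$.

Pushing $q$ around a loop of $Z$ gives the same conclusion for any fixed conjugate $\alpha'$ of $\alpha$ in $\pi_1Z$. Since $\sigma_j(\gamma_1)\neq1$ has abelian centralizer, $\alpha$ and $\alpha'$ commute in the limit. This is false for a suitable $\alpha'$.

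So $Z$ is closed, with systole at least $\ell_0$, and the first assertion follows. If $s_2<\delta$ along a subsequence, then $\gamma_2$ lies on the wide side by Lemma~\ref{lem:commute}. It converges to a geodesic loop in $Z$ of length at most $\delta<\ell_0$, which is impossible.
\end{proof}

\begin{lem}\label{lem:two}
Let $Y_j\in\cY$ satisfy $s_2\to0$. Then for large $j$ we have $Y_j=Z_j(r_j,x_j)$ as in Example~\ref{ex:split}, where $\Im x_j\to\infty$ and $r_j$ stays in a compact subset of $(0,1)$.
\end{lem}

\begin{proof}
Move $x$ directly away from the common axis or parabolic fixed point of $\sigma_j(\gamma_1)$ and $\sigma_j(\gamma_2)$. Both lengths increase, and we stop when $s_2=\delta/2$. The ratio in Lemma~\ref{lem:commute}(2) has not changed. By Lemma~\ref{lem:one}, $s_1$ is bounded below on the new surfaces. So $s_2/s_1$ is bounded on the $Y_j$. Consequently $\sigma_j(\gamma_1)=\sigma_j(\gamma_1\gamma_2)^{r_j}$, with $r_j$ in a compact subset of $(0,1)$.

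\begin{claim}
For large $j$, at least one of $\gamma_1,\gamma_2$ is peripheral in $\Sigma$.
\end{claim}

\begin{proof}
Suppose not. After extracting and changing markings, the pair of pants $P$ of Lemma~\ref{lem:commute} is fixed and $r_j\to r\in(0,1)$. Put $\gamma=\gamma_1\gamma_2$. Choose $\rho_j\in\cE$ whose restriction to $\Sigma$ is very close to $\sigma_j$, and such that the translation lengths of all curves in $C\cup\partial P$ tend to $0$. By Proposition~\ref{prop:short} and the continuity of the logarithm near the identity, we may arrange that $\rho_j(\gamma_1)=\rho_j(\gamma)^{r_j'}$ with $r_j'\to r$.

Let $W$ be the component of $S\setminus(C\cup\partial P)$ on the other side of $\gamma$. It differs from $P$, so $\rho_j|_W$ is Fuchsian. Apply Bers' theorem and mapping classes of $W$, and extract a subsequence. We find a multicurve $C_W\subset W$ whose length tends to $0$, and such that, on the component $W'$ of $W\setminus C_W$ adjacent to $\gamma$, conjugates of $\rho_j$ converge to the holonomy of a smooth cusped surface $Z$.

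On $W'\cup P$, these conjugates then converge to the holonomy of $Z(r,x)$. So $\cY(C',W'\cup P)$ is not empty for $C'=(C\cup\partial P\cup C_W)\setminus\{\gamma\}$. But $C'$ gains the two curves $\gamma_1,\gamma_2$ and loses at most one, which contradicts the maximality of $C$.
\end{proof}

A peripheral $\gamma_i$ bounds a cusped monogon, whose angle is less than $\pi$ by Gauss--Bonnet. So the common one-parameter group is parabolic. By Lemma~\ref{lem:commute}(1), both narrow sides face its fixed point, and both narrow angles are less than $\pi$.

If the other loop were not peripheral, it would be freely homotopic to a strictly shorter closed geodesic. This geodesic would pass through $p$, since its holonomy is parabolic. For $\gamma_1$ this contradicts minimality. For $\gamma_2$, the geodesic would be a power of the peripheral loop $\gamma_1$, which is impossible.

So both loops bound cusps. The two rays from $p$ into these cusps make an angle $2\pi$. Cutting along them and regluing crosswise yields a smooth surface $Z_j$ with $Y_j=Z_j(r_j,x_j)$, and $\Im x_j\sim1/(s_1+s_2)$.
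\end{proof}

\subsection{Positive genus}\label{sec:positive}
Assume that $\Sigma$ has genus $h\geq1$. Let $\overline Y$ be the compact Riemann surface obtained by filling in the cusps of $Y$. Let $\Pi$ be its period matrix and put $N=\Im\Pi$. The squared Hodge norm of a class $\xi=(m,n)\in H^1(\overline Y,\Z)\cong\Z^h\times\Z^h$ is
\[
F_\xi=(n-\overline\Pi m)^TN^{-1}(n-\Pi m).
\]

\begin{lem}\label{lem:hodge}
There is a function $K\geq0$ on $\cY$, continuous in $x$, such that
\begin{equation}\label{eq:pde}
\Delta F_\xi=K\,|\nabla F_\xi|
\end{equation}
for every $\xi$. The classes $\xi$ for which $F_\xi$ is constant as $x$ moves form a proper subgroup $V(Y)\subset\Z^{2h}$ with torsion-free quotient. If $\xi\notin V(Y)$, then $F_\xi$ has no local minimum.
\end{lem}

\begin{proof}
Develop into the Poincar\'e disc so that the branch value of $Y$ is $0$, and use the coordinate $w=\sqrt{z-x}$ near $p$. Let $f_a\,dw$ be the normalized holomorphic differentials. Rauch's formula (see \cite[Section~3.2]{Ko}) reads $\partial_x\Pi_{ab}=\pi i f_a(0)f_b(0)$. It depends only on the deformation near $p$. Thus $\partial_x\Pi=vv^T$ for a holomorphic vector $v$. We have $v\neq0$, because the canonical system has no base point.

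Put $u=N^{-1}(n-\overline\Pi m)$, so that $\bar u=u-2im$. Differentiating gives
\[
\partial_xF_\xi=\tfrac i2(v^Tu)^2,\qquad
\partial_{\bar x}u=\tfrac1{2i}N^{-1}\bar v\,\overline{v^Tu},\qquad
\partial_{\bar x}\partial_xF_\xi=\tfrac12\,|v^Tu|^2\,v^TN^{-1}\bar v .
\]
At $x=0$ we have $\Delta=\partial_{\bar x}\partial_x$ and $|\nabla F_\xi|=|\partial_xF_\xi|$. So \eqref{eq:pde} holds with
\begin{equation}\label{eq:K}
K=v^TN^{-1}\bar v=\pi\max\Big\{|f(0)|^2:\ \omega=f\,dw\text{ holomorphic on }\overline Y,\ \tfrac i2\textstyle\int\omega\wedge\bar\omega=1\Big\}.
\end{equation}

The function $F_\xi$ is constant exactly when $v^Tu\equiv0$. This condition is linear in $\xi$, and it fails for some $\xi$ because the vectors $u$ span $\C^h$ over $\R$. Finally, \eqref{eq:pde} has the form $\Delta F_\xi=\langle b,\nabla F_\xi\rangle$ with $b$ locally bounded. By Hopf's strong maximum principle and analyticity, $F_\xi$ is constant if it has a local minimum.
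\end{proof}

\begin{lem}\label{lem:Ksmall}
There is $\eta\in(0,\delta)$ such that $K<1$ whenever $s_1<\eta$.
\end{lem}

\begin{proof}
Take a sequence with $s_1\to0$. After extraction, there is $r>0$ such that all loops in $B(p,r)$ are null-homologous in $\overline Y$. If $s_2$ is bounded below, this follows from Lemma~\ref{lem:one}. If $s_2\to0$, it follows from Lemma~\ref{lem:two}, since $B(p,1)$ lies in the split cusp neighbourhood, which is a disc in $\overline Y$.

So a differential $\omega$ as in \eqref{eq:K} has a holomorphic primitive on $B(p,r)$. Put $M(t)=\frac i2\int_{B(p,t)}\omega\wedge\bar\omega$, and let $L(t)$ be the length of $\partial B(p,t)$. Apply the planar isoperimetric inequality to the image of $\partial B(p,t)$ under the primitive. Together with Cauchy--Schwarz, it gives, for almost every $t<r$,
\[
M(t)\leq\frac1{4\pi}\Big(\int_{\partial B(p,t)}|\omega|\Big)^2\leq\frac{L(t)M'(t)}{4\pi}.
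\]
By \eqref{eq:minimizing}, a direction within $\pi/4$ of an end of $\gamma_1$ is no longer minimizing at time $s_1$. So $L(t)\leq\frac{7\pi}2\sinh t$ for $t\geq s_1$, and $(\log M)'\geq8/(7\sinh t)$. Since $M(r)\leq1$, we get $M(s_1)=O(s_1^{8/7})$.

The ball $B(p,s_1/2)$ is the disc $|w|^2<\tanh(s_1/4)$. The mean value inequality gives $\pi|f(0)|^2\tanh(s_1/4)\leq M(s_1)$, and therefore $K=O(s_1^{1/7})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover} when $h\geq1$]
Let $d$ be the largest rank of $V(Y)$ on $\cY$. For $R>0$, let $\cY'\subset\cY$ consist of the surfaces for which $V(Y)$ contains $d$ independent classes with $F_\xi\leq R$. We choose $R$ so that $\cY'$ is not empty. This set is invariant under mapping classes and under moving $x$.

Let $Y_j\in\cY'$ converge to $Y$. Along a subsequence, the $d$ classes do not depend on $j$. Their norms are constant as $x$ moves in a disc of uniform radius, so they belong to $V(Y)$. Hence $Y\in\cY'$, and $V(Y_j)=V(Y)$ by the maximality of $d$. It follows that $\cY'$ is closed and that
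\[
F(Y)=\min_{\xi\notin V(Y)}F_\xi(Y)
\]
is a positive continuous function on $\cY'$, independent of the marking.

For $t>0$, the function $F-tU$ tends to $+\infty$ as $s_1\to0$. By Lemma~\ref{lem:compact}, it attains its minimum on $\cY'$ at some $Y_t$. Let $\xi$ realize $F(Y_t)$, so that $F_\xi-tU$ has a local minimum in $x$ there. If $s_1(Y_t)<\eta$, then Lemmas~\ref{lem:commute}(3), \ref{lem:hodge} and~\ref{lem:Ksmall} give the contradiction
\[
t=t\Delta U\leq\Delta F_\xi=K|\nabla F_\xi|=Kt|\nabla U|<t .
\]

So $s_1(Y_t)\geq\eta$ for all $t$. As $t\to0$, the $Y_t$ accumulate, up to marking, at some $Y\in\cY'$, and $F$ attains its minimum at $Y$. For a class $\xi\notin V(Y)$ realizing $F(Y)$, the function $F_\xi$ then has a local minimum. This contradicts Lemma~\ref{lem:hodge}.
\end{proof}

\subsection{Genus zero}\label{sec:zero}
Assume now that $\overline Y$ is a sphere. Each cusp has a canonical coordinate $\zeta=e^{2\pi iz}$, defined up to rotation, where $z$ is a developing map with holonomy $z\mapsto z+1$. Fix two punctures of $\Sigma$. In a global coordinate $X$ on $\overline Y$, let $X_1,X_2$ be their positions and $\zeta_1,\zeta_2$ their canonical coordinates. The quantity
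\[
G(Y)=\log\big(|X_1-X_2|^2\,|\zeta_1'(X_1)|\,|\zeta_2'(X_2)|\big)
\]
does not depend on $X$. It is continuous on $\cY$ and invariant under pure mapping classes.

\begin{lem}\label{lem:harmonic}
The function $G$ is harmonic in $x$ and has no critical point.
\end{lem}

\begin{proof}
Normalize $X$ so that $X\sim\zeta_1$ at the first cusp and $X\sim e^{f(x)}/\zeta_2$ at the second. Then $f$ is holomorphic and $G=\Re f$. Differentiate $\log X$ with respect to $x$, keeping the value of the developing map fixed. The result is a single-valued meromorphic function on $\overline Y$. Its only pole is a simple one at $p$, which comes from $\partial_xw=-1/(2w)$. It is therefore injective. Its values at the two cusps are $0$ and $f'(x)$, so $f'(x)\neq0$.
\end{proof}

\begin{lem}\label{lem:bounded}
For fixed $Z$ and $r$, the function $G(Z(r,x))$ attains its maximum over $\{\Im x\geq2\}$ on the line $\Im x=2$.
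\end{lem}

\begin{proof}
This function is harmonic in the variable $e^{2\pi ix}$ on a punctured disc. So it suffices to bound it above near the puncture.

In the flat metric $|dz|$, the split cusp consists of two half-infinite cylinders, of circumferences $r$ and $1-r$, attached to a cylinder of circumference $1$. It is therefore uniformized by a coordinate $T$ with
\[
e^{2\pi iz}=T^r(T-q)^{1-r},\qquad r^r(1-r)^{1-r}|q|=|e^{2\pi ix}| ,
\]
and the new cusps are at $T=0$ and $T=q$. As $q\to0$, the map gluing the $T$-disc to the rest of $Z$ tends to the identity. So the compactified surfaces converge to $\overline Z$, with $T$ as a local coordinate, and in converging global coordinates the factor $|X_1-X_2|$ stays bounded. So do the derivatives of the canonical coordinates at the old cusps. At the two new cusps, their derivatives with respect to $T$ have moduli $|q|^{(1-r)/r}$ and $|q|^{r/(1-r)}$, which tend to $0$.
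\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover} when $h=0$]
Take $Y_j\in\cY$ with $G(Y_j)\to\sup G$. Suppose that $s_1\to0$ along a subsequence. Then $s_2\to0$ by Lemma~\ref{lem:one}, since $\Sigma$ has genus zero. By Lemma~\ref{lem:two}, $Y_j=Z_j(r_j,x_j)$ with $r_j$ in a compact subset of $(0,1)$. By Lemma~\ref{lem:bounded}, we may move $x_j$ to height $2$ without decreasing $G$, and after this $s_1$ is bounded below.

So there is a maximizing sequence along which $s_1$ is bounded below. By Lemma~\ref{lem:compact}, $G$ attains its maximum on $\cY$. This contradicts Lemma~\ref{lem:harmonic}.
\end{proof}

\section{Genus two}\label{sec:genus2}

\subsection{Overview}
We now take $g=2$. We first treat affine handles by hand. We then show how far separating curves suffice, and where they fail.

Recall that $\pi_1S$ is the subgroup of even words in $\langle q_1,\dots,q_6\mid q_i^2=1,\ q_1\cdots q_6=1\rangle$. The mapping class group is generated by the Hurwitz moves $(q_i,q_{i+1})\mapsto(q_iq_{i+1}q_i,q_i)$; see \cite[Section~9.4]{FaMa}. Each $q_iq_j$ with $i\neq j$ represents a non-separating curve. Every separating curve is the image of $(q_1q_2q_3)^2$ under a mapping class.

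\subsection{Affine handles}\label{sec:affine}
Put $w=q_1q_2q_3$, $a=q_1q_2$ and $b=q_2q_3$. Then
\[
q_1w=b,\qquad q_2w=a^{-1}b,\qquad q_3w=b^{-1}a^{-1}b,\qquad w^2=ab^{-1}a^{-1}b .
\]
Suppose that $\rho$ has Euler number $\pm1$ and that $a,b$ span an affine handle. Write $T_t(z)=z+t$. After conjugating in $\mathrm{PGL}_2\R$, we have
\[
\rho(w^2)=T_2,\qquad\rho(b)(z)=\mu^2z+\text{const},\qquad\rho(a)=T_{2\mu^2/(\mu^2-1)},
\]
for some positive $\mu\neq1$. Put $\nu=|\mu-\mu^{-1}|$.

The handle has Toledo number $0$, so the other one-holed torus carries a cusped hyperbolic structure, for one of its orientations. Its elliptic involution provides half-turns $e_4,e_5,e_6$ with $\rho(q_iq_j)=e_ie_j$ for $i,j\geq4$, and $e_4e_5e_6=T_{-1}$. Write the centre of $e_j$ as $z_j+\sqrt{-1}/m_j$. Then $m_j=|\Tr T_{-1}e_j|$. In particular $m_6=|\Tr e_4e_5|$ and $m_4=|\Tr e_5e_6|$, and \eqref{eq:commutator} gives
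\[
m_4^2+m_5^2+m_6^2=m_4m_5m_6 .
\]

Extend the sequence to all integer indices by $e_{j+3}=T_1e_jT_{-1}$. Any three consecutive terms are obtained from $(e_4,e_5,e_6)$ by Hurwitz moves. From $|\Tr e_4e_5|=m_4/m_5+m_5/m_4+m_4m_5(z_4-z_5)^2$ we get
\begin{equation}\label{eq:gaps}
|z_{j+1}-z_j|=\frac{m_{j+2}}{m_jm_{j+1}} .
\end{equation}

For $i\leq3<j\leq 6$ we have $\rho(q_iq_j)=\rho(q_iw)T_{-1}e_j$. Let $z_*$ be the finite fixed point of $\rho(b)T_{-1}$. Multiplying matrices gives
\begin{equation}\label{eq:crossing}
\begin{gathered}
|\Tr\rho(q_1q_j)|=\nu m_j|z_j-z_*|,\qquad
|\Tr\rho(q_2q_j)|=\nu m_j|z_j-z_*-2/\nu^2|,\\
|\Tr\rho(q_3q_j)|=m_j(\mu+\mu^{-1})/\nu .
\end{gathered}
\end{equation}
Conversely, any cusped torus and any choice of $\mu$ and $z_*$ define such a representation.

\begin{prop}\label{prop:genus2}
In genus two, every representation with Euler number $\pm1$ is a bow-tie.
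\end{prop}

\begin{proof}
By Theorem~\ref{thm:cover}, we may assume that $\rho$ is as above. Use Hurwitz moves on $q_4,q_5,q_6$ to minimize $m_4+m_5+m_6$. Then $m_j\leq m_{j+1}m_{j+2}-m_j$ for all $j$, and so $m_j^2\leq m_{j+1}^2+m_{j+2}^2$. By \eqref{eq:gaps}, the intervals $|z-z_j|\leq1/m_j$ cover $\R$. If $\nu<2$, the first formula in \eqref{eq:crossing} therefore gives an elliptic curve.

The three ratios in \eqref{eq:gaps} are at most $1/2$ and add up to $1$. The product of the two largest is thus at least $1/9$, which means that $m_j\leq3$ for some $j$. Hurwitz moves on $q_1,q_2$ shift $z_*$ by multiples of $2/\nu^2$, so we can arrange that $|z_j-z_*|\leq1/\nu^2$. If $\nu\geq2$, then $|\Tr\rho(q_1q_j)|\leq3/\nu<2$.
\end{proof}

\subsection{Separating curves}

\begin{prop}\label{prop:torsionfree}
In genus two, a representation with Euler number $\pm1$ and torsion-free image is a separating bow-tie.
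\end{prop}

\begin{proof}
By Proposition~\ref{prop:genus2}, we may assume that a non-separating curve $c$ is elliptic of infinite order. Complete it to a pants decomposition by non-separating curves $c'$ and $c''$. Their absolute traces $u$ and $v$ exceed $2$ by Theorem~\ref{thm:bowtie}.

Since the Euler number is odd, $\rho$ does not lift to $\mathrm{SL}_2\R$. So on the four-holed sphere $S\setminus(c'\cup c'')$ we may take $(a_1,a_2,a_3,a_4)=(u,v,v,-u)$, with $x$ the trace of $c$. The curves with traces $y(n)$, $n\in\Z$, enclose both copies of $c''$, and hence separate $S$. Relation \eqref{eq:fricke} becomes
\[
y^2+z^2+xyz-(v^2-u^2)y=(u^2-2)(v^2-2)-x^2>0 .
\]
This is an ellipse surrounding the origin. The recursion \eqref{eq:recursion} preserves it, and its linear part has determinant $1$ and trace $x^2-2$. It is thus conjugate to the rotation by the angle of $\rho(c)$. So the orbit is dense in the ellipse, and $|y(n)|<2$ for some $n$.
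\end{proof}

Pentagon representations send separating curves to hyperbolic elements, and all curves to hyperbolic elements or half-turns \cite[Lemma~4.5]{FM}. Neither of the following examples is therefore a pentagon.

\begin{ex}\label{ex:444}
Let $O$ be the hyperbolic sphere with three cone points of order $4$, and let $\Lambda=\langle g_1,g_2,g_3\mid g_i^4=g_1g_2g_3=1\rangle\subset\psl$ be its orbifold group. The product of the $4$-cycles $\pi_1=(1\,2\,3\,4)$ and $\pi_2=(1\,2\,4\,3)$ is a $3$-cycle. So there are a $4$-cycle $\pi_3$ and a transposition $\pi_4$ with $\pi_1\pi_2\pi_3\pi_4=1$. These permutations define a connected cover of $O$ of degree $4$, branched over the three cone points and one regular point. Its Euler characteristic is $8-9-1=-2$.

The pulled-back metric has a single cone point, of angle $4\pi$. Its holonomy $\rho$ thus has Euler number $1$, and it takes values in $\Lambda$. A simple loop around the first two cone points has a closed lift of degree one. This lift is a curve whose image is conjugate to $g_1g_2$, so it has order $4$.

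On the other hand, the homomorphism $\Lambda\to(\Z/4\Z)^2$ with $g_1\mapsto(1,0)$ and $g_2\mapsto(0,1)$ is injective on each $\langle g_i\rangle$. Hence $[\Lambda,\Lambda]$ contains no elliptic element, and no separating curve is elliptic. None is parabolic, since $\Lambda$ is cocompact. None is trivial, since one of its sides is Fuchsian. So all separating curves are hyperbolic.
\end{ex}

\begin{ex}\label{ex:parabolic}
In Section~\ref{sec:affine}, take
\[
\mu=1+\sqrt2,\qquad(m_4,m_5,m_6)=(2\sqrt2,4,2\sqrt2),\qquad z_*=z_4=0 .
\]
Then $\nu=2$, and \eqref{eq:gaps} gives $z_5=\pm1/4$ and $z_6\in\frac12\Z$. The separating curve $w^2$ is parabolic.

Fix an odd word $q$, choose lifts $V_i\in\mathrm{SL}_2\R$ of $\rho(qq_i)$, and put $x_{ij}=\Tr V_i^{-1}V_j=\pm\Tr\rho(q_iq_j)$. Up to sign,
\[
x_{12}=2,\qquad x_{13}=x_{23}=x_{45}=x_{56}=2\sqrt2,\qquad x_{46}=4 .
\]
By \eqref{eq:crossing}, we also have $(x_{34},x_{35},x_{36})=(4,4\sqrt2,4)$ up to sign, while $x_{i5}\in2\Z$ and $x_{i4},x_{i6}\in2\sqrt2\,\Z$ for $i=1,2$. So the indices fall into two classes, $\{1,2,5\}$ and $\{3,4,6\}$, with $x_{ij}\in2\Z$ inside each class and $x_{ij}\in2\sqrt2\,\Z$ between the classes.

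Up to reordering, a Hurwitz move replaces some $V_j$ by $V_iV_j^{-1}V_i=x_{ij}V_i-V_j$. It therefore replaces $x_{jl}$ by $x_{ij}x_{il}-x_{jl}$ for $l\neq j$, and preserves the existence of such a partition. By \eqref{eq:commutator}, every separating curve then has trace
\[
x_{12}^2+x_{23}^2+x_{13}^2-x_{12}x_{23}x_{13}-2\in2+4\Z ,
\]
computed in a suitable system of generators. Hence no separating curve is elliptic.
\end{ex}

\begin{thebibliography}{GKM}

\bibitem[Ba]{Ba} S.~Baba, \emph{Bending Teichm\"uller spaces and character varieties}, arXiv:2203.15394.

\bibitem[Bo]{Bo} B.~Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem[BIW]{BIW} M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. \textbf{172} (2010).

\bibitem[DT]{DT} B.~Deroin and N.~Tholozan, \emph{Holonomies of hyperbolic surfaces with one branch point}, arXiv:2610.42079.

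\bibitem[FG]{FG} G.~Faraco and S.~Gupta, \emph{Discrete surface group representations, simple loops and Bowditch's question}, arXiv:2307.12066.

\bibitem[FM]{FM} G.~Faraco and A.~Maret, \emph{On the symplectic geometry of branched hyperbolic surfaces in genus two}, arXiv:2511.23323.

\bibitem[FaMa]{FaMa} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fo]{Fo} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002).

\bibitem[Ga]{Ga} D.~Gabai, \emph{The simple loop conjecture}, J. Differential Geom. \textbf{21} (1985).

\bibitem[GKM]{GKM} D.~Gallo, M.~Kapovich and A.~Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. \textbf{151} (2000).

\bibitem[Go84]{Go84} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984).

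\bibitem[Go86]{Go86} W.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986).

\bibitem[Go88]{Go88} W.~Goldman, \emph{Topological components of spaces of representations}, Invent. Math. \textbf{93} (1988).

\bibitem[Go03]{Go03} W.~Goldman, \emph{The modular group action on real $\mathrm{SL}(2)$-characters of a one-holed torus}, Geom. Topol. \textbf{7} (2003).

\bibitem[Go09]{Go09} W.~Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory, Vol.~II, EMS, 2009.

\bibitem[Ka]{Ka} Y.~Kabaya, \emph{Parametrization of $\mathrm{PSL}(2,\C)$-representations of surface groups}, arXiv:1110.6674.

\bibitem[Ko]{Ko} D.~Korotkin, \emph{Matrix Riemann--Hilbert problems related to branched coverings of $\mathbb{CP}^1$}, arXiv:math-ph/0106009.

\bibitem[LF]{LF} T.~Le~Fils, \emph{Pentagon representations and complex projective structures on closed surfaces}, arXiv:1911.04181.

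\bibitem[Li]{Li} Y.~Lin, \emph{Goldman's ergodicity conjecture and branched developing maps}, arXiv:2611.20374.

\bibitem[MW]{MW} J.~March\'e and M.~Wolff, \emph{The modular action on $\mathrm{PSL}_2(\R)$-characters in genus $2$}, Duke Math. J. \textbf{165} (2016).

\bibitem[Ma]{Ma} A.~Maret, \emph{Action-angle coordinates for surface group representations in genus zero}, J. Symplectic Geom. \textbf{22} (2024).

\bibitem[Pa]{Pa} H.~Parlier, \emph{A shorter note on shorter pants}, Bull. London Math. Soc. \textbf{56} (2024).

\bibitem[Pl]{Pl} I.~Platis, \emph{Complex symplectic geometry of quasi-Fuchsian space}, Geom. Dedicata \textbf{87} (2001).

\bibitem[Ta]{Ta} S.~P.~Tan, \emph{Branched $\mathbb{CP}^1$-structures on surfaces with prescribed real holonomy}, Math. Ann. \textbf{300} (1994).

\bibitem[Wa]{Wa} X.~Wan, \emph{Ergodicity of the mapping class group action on components with small nonzero Euler number}, arXiv:2611.34353.

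\bibitem[Wo]{Wo} S.~Wolpert, \emph{On the Weil--Petersson geometry of the moduli space of curves}, Amer. J. Math. \textbf{107} (1985).

\end{thebibliography}

\end{document}
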